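\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\bA}{\mathbf A}\newcommand{\bG}{\mathbf G}\newcommand{\bH}{\mathbf H}
\newcommand{\bI}{\mathbf I}\newcommand{\bM}{\mathbf M}\newcommand{\bQ}{\mathbf Q}
\newcommand{\bR}{\mathbf R}\newcommand{\bS}{\mathbf S}\newcommand{\bW}{\mathbf W}
\newcommand{\bX}{\mathbf X}\newcommand{\bY}{\mathbf Y}\newcommand{\bZ}{\mathbf Z}
\newcommand{\bh}{\mathbf h}\newcommand{\bu}{\mathbf u}\newcommand{\bv}{\mathbf v}
\newcommand{\bx}{\mathbf x}\newcommand{\by}{\mathbf y}\newcommand{\bz}{\mathbf z}
\newcommand{\bmu}{\boldsymbol\mu}\newcommand{\bfeta}{\boldsymbol\eta}
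\newcommand{\RR}{\mathbb R}\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\calE}{\mathcal E}\newcommand{\calM}{\mathcal M}\newcommand{\calN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hu}{\widehat{\mathbf u}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A Short Proof of the Sup-norm Perturbation Bound for HOSVD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The higher order singular value decomposition (HOSVD) estimates the singular vectors of a tensor from its unfoldings. Xia and Zhou proved that, under Gaussian noise, the linear forms of an empirical singular vector concentrate around one fixed multiple of the true linear forms. We give a short proof of their theorem which uses no perturbation expansion. On an event of high probability the empirical singular vector is a Lipschitz function of the data, so it concentrates around its conditional mean. A reflection shows that this mean is exactly parallel to the true singular vector. The argument gives explicit constants, and it removes one error term and one dimension condition from the original statement. As a consequence, the sup-norm bound yields exact clustering in the two-component Gaussian mixture model at the known optimal order of signal strength.
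\end{abstract}

\section{Introduction}\label{sec:intro}
Tensors are arrays with three or more indices, and a basic way of finding low rank structure in them is the higher order singular value decomposition (HOSVD) of \citet{delathauwer2000}. It rearranges the tensor into one matrix for each mode and takes the SVD of that matrix. We study its accuracy in the model
\begin{equation}\label{eq:model}
\bY=\bA+\bZ\in\RR^{d_1\times d_2\times d_3},
\end{equation}
where $\bA$ is deterministic and $\bZ$ has i.i.d.\ $\calN(0,\sigma^2)$ entries. The errors in $\ell_2$-norm are well understood, see \citet{richard2014}, \citet{zheng2015} and \citet{zhang2018}. For $d\times d\times d$ tensors, a signal strength of order $\sigma d^{3/4}$ suffices, although an unfolding of the noise has operator norm of order $\sigma d$.

Tasks such as exact clustering depend on individual entries of a singular vector, or more generally on its linear forms. Let $\bM$ be the mode-$1$ unfolding of $\bA$, let $\bu_k$ be its $k$-th left singular vector and let $\hu_k$ be the empirical counterpart. Write $\bar g_k$ for the $k$-th eigengap of $\bM\bM^\top$ (see Section~\ref{sec:prelim}), and put
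\begin{equation}\label{eq:delta}
\delta:=\sigma d_1^{1/2}\|\bM\|+\sigma^2(d_1d_2d_3)^{1/2},\qquad
\eps_k:=\frac{\sigma\|\bM\|+\sigma^2(d_2d_3)^{1/2}}{\bar g_k}=\frac{\delta}{d_1^{1/2}\,\bar g_k}.
\end{equation}
The main theorem of \citet[Theorem~1]{xia2019} provides absolute constants $D_1,D_2$ with the following property. If $\bar g_k\ge D_1\delta$ and $d_2d_3e^{-d_1/2}\le1$, then there is a number $b_k\in[-1/2,0]$ with $|b_k|\le\sqrt2\,\delta/\bar g_k$ such that, for each $\bx\in\RR^{d_1}$ and $\log8\le t\le d_1$,
\begin{equation}\label{eq:XZ}
\big|\ip{\hu_k}{\bx}-(1+b_k)^{1/2}\ip{\bu_k}{\bx}\big|
\le D_2\Big(t^{1/2}\eps_k+\frac{\sigma^2d_1}{\bar g_k}\cdot\frac{\delta}{\bar g_k}\Big)\|\bx\|_{\ell_2}
\end{equation}
with probability at least $1-e^{-t}$. For instance, if $\bA$ is a $d\times d\times d$ tensor of rank one with singular value $\lambda\gg\sigma d^{3/4}$, then every entry of $\hu_1-(1+b_1)^{1/2}\bu_1$ is $O_p\big((\log d/d)^{1/2}\big)$, whatever the shape of $\bu_1$.

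The proof of \eqref{eq:XZ} in \citet{xia2019} builds on \citet{koltchinskii2016a} and \citet{koltchinskii2016b}. It splits the error of the empirical spectral projector into a linear term and a remainder. The remainder is truncated twice, and its Lipschitz constant is bounded case by case. The hardest step is to show that the bias is nearly aligned with $\bu_k\bu_k^\top$. For this, the perturbation is replaced by a decoupled one, the remainder is written as a series of contour integrals, and the terms are estimated by three separate independence arguments. Later work on linear forms reaches smaller eigengaps in neighboring settings. \citet{li2021} and \citet{agterberg2023} treat symmetric matrix denoising and PCA. \citet{wang2024} treats rectangular matrices whose signal exceeds the operator norm of the noise. We know of no other proof of \eqref{eq:XZ} in the stated generality.

Our contribution is a proof of \eqref{eq:XZ} that needs neither the expansion nor any estimate of the misaligned part of the bias. It rests on two observations. First, the vector $\hu_k$ itself is Lipschitz on a single good event. Second, one reflection preserves both this event and the law of the data, and it forces the mean of $\hu_k$ on the event to be a multiple of $\bu_k$. The second term of \eqref{eq:XZ} and the condition $d_2d_3e^{-d_1/2}\le1$ then disappear.

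The ingredients have precedents. Gaussian concentration for a localized spectral statistic is the method of \citet{koltchinskii2016a} and \citet{koltchinskii2016b}. The use of the centered Gram matrix comes from \citet{zheng2015} and \citet{xia2019}, and our Lipschitz estimate is the residual argument of \citet{davis1970}. The closest precedent for the reflection is \citet[Theorem~2]{fan2019}, where invariance under sign flips shows that the expected projector in PCA is diagonal in the population eigenbasis. Related facts appear in \citet{chen2016} and \citet{garber2017}, and \citet{shabalin2013} use orthogonal equivariance in matrix denoising. What we add is the combination of these ideas, applied directly to the singular vector.

Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:main} states the theorem, together with its consequences for the sup-norm and for bias correction. Section~\ref{sec:app} applies it to clustering. The proofs are in Section~\ref{sec:proofs}, except for one standard norm bound, which is proved in the Appendix.

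\section{Preliminaries on Tensors and HOSVD}\label{sec:prelim}
\subsection{Notations}
The operator norm of a matrix is $\|\cdot\|$. The norms $\|\cdot\|_{\ell_2}$ and $\|\cdot\|_{\ell_\infty}$ are taken entrywise, so $\|\bX\|\le\|\bX\|_{\ell_2}$ for a matrix $\bX$. Eigenvalues of symmetric matrices are listed in non-increasing order. The mode-$1$ unfolding $\calM_1(\bA)$ is the $d_1\times(d_2d_3)$ matrix whose $i$-th row lists the entries $A(i,\cdot,\cdot)$ in lexicographic order. The other modes are handled by permuting the indices, and $d_3=1$ is the matrix case.

\subsection{HOSVD and Eigengaps}
Let $\bM:=\calM_1(\bA)$ have rank $r$ and singular value decomposition
\[
\bM=\sum_{j=1}^r\lambda_j\bu_j\bh_j^\top,\qquad \lambda_1\ge\dots\ge\lambda_r>0 .
\]
With $\lambda_0=+\infty$ and $\lambda_{r+1}=0$, the $k$-th eigengap of $\bM\bM^\top$ is
\[
\bar g_k:=\min\big(\lambda_{k-1}^2-\lambda_k^2,\ \lambda_k^2-\lambda_{k+1}^2\big),\qquad 1\le k\le r .
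\]
In particular $\bar g_k\le\|\bM\|^2$. The HOSVD estimate $\hu_k$ is the $k$-th left singular vector of $\calM_1(\bY)$, with the sign chosen so that $\ip{\hu_k}{\bu_k}\ge0$.

\section{Main Results}\label{sec:main}
\subsection{Symmetry of the Second Order Method}
The vector $\hu_k$ is the $k$-th eigenvector of the centered Gram matrix
\[
\calM_1(\bY)\calM_1^\top(\bY)-\sigma^2d_2d_3\bI_{d_1},
\]
which lies within $O(\delta)$ of $\bM\bM^\top$ with high probability. Now reverse all directions orthogonal to $\bu_k$ on the left of $\calM_1(\bY)$, and all directions orthogonal to $\bh_k$ on the right. In each component $\lambda_j\bu_j\bh_j^\top$ with $j\ne k$ the two signs cancel, so the signal is unchanged. The law of the noise is unchanged as well. However, the part of $\hu_k$ orthogonal to $\bu_k$ changes sign. That part is therefore symmetrically distributed, and the only possible bias is a shrinkage along $\bu_k$.

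\subsection{Perturbation of Linear Forms}
Recall $\delta$ and $\eps_k$ from \eqref{eq:delta}.

\begin{theorem}\label{thm:main}
Suppose that model \eqref{eq:model} holds and $\bar g_k\ge350\,\delta$. There is a number $b_k\in[-1/2,0]$, depending only on $\bM$, $\sigma$ and $k$, with
\begin{equation}\label{eq:bk}
|b_k|\le\Big(\frac{22\,\delta}{\bar g_k}\Big)^2\le\frac{\sqrt2\,\delta}{\bar g_k},
\end{equation}
such that for each $\bx\in\RR^{d_1}$ and $1\le t\le d_1$, with probability at least $1-e^{-t}$,
\begin{equation}\label{eq:main}
\big|\ip{\hu_k}{\bx}-(1+b_k)^{1/2}\ip{\bu_k}{\bx}\big|\le40\,t^{1/2}\eps_k\|\bx\|_{\ell_2}.
\end{equation}
In particular, with the same probability,
\[
\big||\ip{\hu_k}{\bu_k}|-1\big|\le\big|(1+b_k)^{1/2}-1\big|+40\,t^{1/2}\eps_k .
\]
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~1 of \citet{xia2019}, with $D_1=350$ and $D_2=40$. We have not optimized these constants. Both theorems assert only the existence of $b_k$. Their proof takes $1+b_k=\EE\ip{\hu_k}{\bu_k}^2$, while ours takes $(1+b_k)^{1/2}$ to be a conditional mean of $\ip{\hu_k}{\bu_k}$. The second term of \eqref{eq:XZ} is at most $d_1(d_2d_3)^{-1/2}\eps_k$. Removing it thus leaves the rate for cubic tensors unchanged, and is a gain only when $d_1^2\gg d_2d_3$.
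\end{remark}

Take $t=2\log d_1$ and apply a union bound over the canonical basis vectors. This gives the sup-norm bound.

\begin{corollary}\label{cor:sup}
If $\bar g_k\ge350\,\delta$ and $d_1\ge2$, then with probability at least $1-1/d_1$,
\[
\big\|\hu_k-(1+b_k)^{1/2}\bu_k\big\|_{\ell_\infty}\le57\,\eps_k\log^{1/2}d_1\le\frac16\Big(\frac{\log d_1}{d_1}\Big)^{1/2}.
\]
\end{corollary}

The two-sample bias correction used by \citet{koltchinskii2016b} and \citet{xia2019} inherits the bound. Let $\hu_k^{(1)}$ and $\hu_k^{(2)}$ be computed from two independent copies of $\bY$, and set
\[
\widehat b_k:=\big|\ip{\hu_k^{(1)}}{\hu_k^{(2)}}\big|-1,\qquad
\widetilde\bu_k:=(1+\widehat b_k)^{-1/2}\,\hu_k^{(1)}.
\]

\begin{corollary}\label{cor:debias}
If $\bar g_k\ge350\,\delta$, then for each $\bx\in\RR^{d_1}$ and $1\le t\le d_1$, with probability at least $1-3e^{-t}$,
\[
|\widehat b_k-b_k|\le80\,t^{1/2}\eps_k\qquad\text{and}\qquad
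|\ip{\widetilde\bu_k-\bu_k}{\bx}|\le240\,t^{1/2}\eps_k\|\bx\|_{\ell_2}.
\]
\end{corollary}

\section{Application to High Dimensional Clustering}\label{sec:app}
Suppose that we observe $\by_i=\eta_i\bmu+\bz_i\in\RR^p$ for $i=1,\dots,N$. The labels $\eta_i\in\{-1,1\}$ and the vector $\bmu$ are fixed and unknown, and the $\bz_i$ are i.i.d.\ $\calN(\mathbf 0,\bI_p)$. Let $\hu$ be the top left singular vector of the matrix with rows $\by_i^\top$.

\begin{corollary}\label{cor:cluster}
If $N\ge3$ and $\|\bmu\|_{\ell_2}\ge400\max\big\{\log^{1/2}N,\ (p\log N/N)^{1/4}\big\}$, then with probability at least $1-1/N$ the signs of the entries of $\hu$ equal the labels, up to one global sign.
\end{corollary}

\begin{remark}
The corresponding condition in \citet{xia2019} has $\max\{N^{1/6},p^{1/8}\}$ in place of $\log^{1/2}N$. The order in Corollary~\ref{cor:cluster} is optimal but not new: the exact threshold was found by \citet{ndaoud2022}, see also \citet{abbe2022}. Here it follows directly from the general sup-norm bound.
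\end{remark}

\section{Proofs}\label{sec:proofs}
We use four classical facts and nothing else.
\begin{enumerate}
\item[(F1)] \emph{Weyl's inequality} \citep[Corollary~III.2.6]{bhatia1997}. The $j$-th eigenvalues of two symmetric matrices $\bH,\bH'$ differ by at most $\|\bH-\bH'\|$.
\item[(F2)] \emph{Extreme singular values} (\citealp[Theorem~II.13]{davidson2001}; \citealp[Corollary~5.35]{vershynin2010}). Let $\bG\in\RR^{p\times q}$ have i.i.d.\ $\calN(0,1)$ entries and let $s\ge0$. With probability at least $1-2e^{-s^2/2}$, all unit vectors $\bx\in\RR^q$ satisfy $\big|\|\bG\bx\|_{\ell_2}-\sqrt p\,\big|\le\sqrt q+s$. (For $p<q$ the lower bound is vacuous, and the upper bound follows by transposition.)
\item[(F3)] \emph{Gaussian concentration} \citep[Theorem~5.6]{boucheron2013}. If $\bY$ is Gaussian with identity covariance and $F$ is a real $K$-Lipschitz function for the $\ell_2$-norm, then $\PP\big(|F(\bY)-\EE F(\bY)|>Ks\big)\le2e^{-s^2/2}$ for $s\ge0$. Integrating in $s$ gives $\EE|F(\bY)-\EE F(\bY)|\le\sqrt{2\pi}\,K$.
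\item[(F4)] \emph{Lipschitz extension} \citep{mcshane1934}. A real $K$-Lipschitz function $f$ on a nonempty subset $\calE$ of a Euclidean space has the $K$-Lipschitz extension $F(\bX)=\inf_{\bW\in\calE}\{f(\bW)+K\|\bX-\bW\|_{\ell_2}\}$.
\end{enumerate}

Dividing the data by $\sigma$, we may assume that $\sigma=1$. Put $m=d_1$ and $n=d_2d_3$. From now on $\bY=\bM+\bZ\in\RR^{m\times n}$ denotes the unfolded model, and we write $\bu,\bh,g,\eps$ for $\bu_k,\bh_k,\bar g_k,\eps_k$. With $L:=\|\bM\|+\sqrt n$ we have $\delta=\sqrt m\,L$ and $\eps=L/g$. The hypothesis gives
\begin{equation}\label{eq:hyp}
\|\bM\|^2\ge g\ge350\,\delta,\qquad\text{and hence}\qquad\|\bM\|\ge350\sqrt m .
\end{equation}
For $\bX\in\RR^{m\times n}$ let $\bH(\bX):=\bX\bX^\top-n\bI_m$, and define the closed set
\[
\calE:=\big\{\bX\in\RR^{m\times n}:\ \|\bH(\bX)-\bM\bM^\top\|\le11\,\delta\big\}.
\]
The following bound is derived from (F2) in the Appendix.

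\begin{lemma}\label{lem:event}
$\PP(\bY\notin\calE)\le4e^{-9m/2}<0.05$.
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:main}}
The theorem follows from two lemmas. The first controls the fluctuations, and the second identifies the center.

\begin{lemma}\label{lem:lip}
For $\bX\in\calE$, the $k$-th eigenvalue of $\bH(\bX)$ is simple and has a unique unit eigenvector $\bv(\bX)$ with $\ip{\bv(\bX)}{\bu}>0$. For all $\bX,\bX'\in\calE$,
\[
1-\ip{\bv(\bX)}{\bu}^2\le(22\,\delta/g)^2
\qquad\text{and}\qquad
\|\bv(\bX)-\bv(\bX')\|_{\ell_2}\le8\eps\|\bX-\bX'\|_{\ell_2}.
\]
\end{lemma}

\begin{lemma}\label{lem:mean}
$\EE[\bv(\bY)\mid\bY\in\calE]=\beta\bu$, where $\beta:=\EE[\ip{\bv(\bY)}{\bu}\mid\bY\in\calE]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Set $b_k:=\beta^2-1$. By Lemma~\ref{lem:lip}, $0<\beta\le1$ and $1-\beta^2\le(22\delta/g)^2$. Since $22^2/350<\sqrt2$ and $\delta/g\le1/350$, this proves \eqref{eq:bk} and $b_k\in[-1/2,0]$.

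Fix a unit vector $\bx$. By Lemma~\ref{lem:lip} and (F4), the function $\bX\mapsto\ip{\bv(\bX)}{\bx}$ on $\calE$ extends to an $8\eps$-Lipschitz function $F$ on $\RR^{m\times n}$. Let $a:=\EE F(\bY)$. By Lemma~\ref{lem:mean}, (F3) and Lemma~\ref{lem:event},
\[
|\beta\ip{\bu}{\bx}-a|=\big|\EE[F(\bY)-a\mid\bY\in\calE]\big|
\le\frac{\EE|F(\bY)-a|}{\PP(\bY\in\calE)}\le\frac{8\sqrt{2\pi}}{0.95}\,\eps\le24\,\eps .
\]
Now use (F3) with $s=2\sqrt t$ and Lemma~\ref{lem:event}. For $1\le t\le m$, outside an event of probability at most
\[
2e^{-2t}+4e^{-9m/2}\le\big(2e^{-1}+4e^{-7/2}\big)e^{-t}\le e^{-t},
\]
we have both $|F(\bY)-a|\le16\sqrt t\,\eps$ and $\bY\in\calE$. The latter gives $\hu_k=\bv(\bY)$ and $F(\bY)=\ip{\hu_k}{\bx}$, so
\[
\big|\ip{\hu_k}{\bx}-\beta\ip{\bu}{\bx}\big|\le16\sqrt t\,\eps+24\,\eps\le40\sqrt t\,\eps .
\]
This is \eqref{eq:main}. The last claim follows from the case $\bx=\bu$ and the triangle inequality.
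\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lip}]
Let $\bH,\bH'$ be symmetric matrices within $g/4$ of $\bM\bM^\top$ in operator norm. Denote their eigenvalues by $\theta_j,\theta_j'$ and their orthonormal eigenvectors by $\bv_j,\bv_j'$. By (F1), $|\theta_j-\theta_k'|\ge g/2$ for all $j\ne k$. The case $\bH'=\bH$ shows that $\theta_k$ is simple. Moreover,
\begin{equation}\label{eq:DK}
\|\bH-\bH'\|^2\ge\|(\bH-\theta_k'\bI_m)\bv_k'\|_{\ell_2}^2
=\sum_j(\theta_j-\theta_k')^2\ip{\bv_j}{\bv_k'}^2
\ge\frac{g^2}{4}\big(1-\ip{\bv_k}{\bv_k'}^2\big).
\end{equation}
Since $11\delta\le g/4$, we may take $\bH=\bH(\bX)$ and $\bH'=\bM\bM^\top$. This gives $1-\ip{\bv_k}{\bu}^2\le(22\delta/g)^2\le1/4$. Hence $\bv(\bX)$ is well defined, satisfies the first bound, and makes an angle of at most $\pi/6$ with $\bu$.

It follows that $c:=\ip{\bv(\bX)}{\bv(\bX')}\in[0,1]$. Applying \eqref{eq:DK} to $\bH(\bX)$ and $\bH(\bX')$,
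\[
\|\bv(\bX)-\bv(\bX')\|_{\ell_2}=\sqrt{2(1-c)}\le\sqrt{2(1-c^2)}\le\frac{2\sqrt2}{g}\,\|\bX\bX^\top-\bX'\bX'^\top\|.
\]
The last norm is at most $(\|\bX\|+\|\bX'\|)\|\bX-\bX'\|$. On $\calE$ we have $\|\bX\|^2\le\|\bM\|^2+n+11\delta\le2L^2$ by \eqref{eq:hyp}, and the second bound follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:mean}]
The matrices $\bR:=2\bu\bu^\top-\bI_m$ and $\bS:=2\bh\bh^\top-\bI_n$ are symmetric and orthogonal, and
\[
\bR\bM=2\lambda_k\bu\bh^\top-\bM=\bM\bS .
\]
Thus $\bR\bM\bS=\bM$, and $\bR\bY\bS=\bM+\bR\bZ\bS$ has the same law as $\bY$. Also $\bH(\bR\bX\bS)=\bR\bH(\bX)\bR$ and $\bR\bM\bM^\top\bR=\bM\bM^\top$, so $\bX\in\calE$ if and only if $\bR\bX\bS\in\calE$. For such $\bX$, the vector $\bR\bv(\bX)$ is a $k$-th unit eigenvector of $\bH(\bR\bX\bS)$, and $\ip{\bR\bv(\bX)}{\bu}=\ip{\bv(\bX)}{\bu}>0$. Hence $\bv(\bR\bX\bS)=\bR\bv(\bX)$. Therefore $\bar\bv:=\EE[\bv(\bY)\mid\bY\in\calE]$ satisfies $\bar\bv=\bR\bar\bv$, which means $\bar\bv=\ip{\bar\bv}{\bu}\bu=\beta\bu$.
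\end{proof}

\subsection{Proof of Corollary~\ref{cor:debias}}
Let $w:=40\sqrt t\,\eps\le40/350<1/8$ and $\widehat\beta:=(1+\widehat b_k)^{1/2}$. Apply \eqref{eq:main} three times: to $\hu_k^{(1)}$ in the direction $\hu_k^{(2)}$, conditionally on the second sample; to $\hu_k^{(2)}$ in the direction $\bu$; and to $\hu_k^{(1)}$ in the direction $\bx$. The first two bounds give $|\widehat b_k-b_k|=|\widehat\beta^2-\beta^2|\le2w$. As $\beta^2\ge1/2$, we get $\widehat\beta\ge1/2$ and $|\widehat\beta-\beta|\le2w$. By the third bound,
\[
|\ip{\widetilde\bu_k-\bu}{\bx}|\le\widehat\beta^{-1}\big(|\ip{\hu_k^{(1)}-\beta\bu}{\bx}|+|\beta-\widehat\beta|\,\|\bx\|_{\ell_2}\big)\le6w\|\bx\|_{\ell_2}.
\]

\subsection{Proof of Corollary~\ref{cor:cluster}}
Here $m=N$, $n=p$, $\bM=\bfeta\bmu^\top$, $\bu=\bfeta/\sqrt N$ and $g=N\|\bmu\|_{\ell_2}^2$. By assumption,
\[
\frac{\delta}{g}=\sqrt N\,\eps\le\sqrt{N\log N}\,\eps
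=\frac{\log^{1/2}N}{\|\bmu\|_{\ell_2}}+\frac{(p\log N/N)^{1/2}}{\|\bmu\|_{\ell_2}^2}
\le\frac1{400}+\frac1{400^2}\le\frac1{350}.
\]
Corollary~\ref{cor:sup} gives $\|\hu-\beta\bu\|_{\ell_\infty}\le1/(6\sqrt N)$ with probability at least $1-1/N$. Every entry of $\beta\bu$ has absolute value at least $1/\sqrt{2N}$, so the signs of $\hu$ and $\bfeta$ agree.

\appendix
\section{Proof of Lemma~\ref{lem:event}}
Let $\bQ:=(\bh_1,\dots,\bh_r)$. Then $\bZ\bM^\top=(\bZ\bQ)(\bM\bQ)^\top$, and $\bZ\bQ$ is an $m\times r$ matrix with i.i.d.\ $\calN(0,1)$ entries, where $r\le m$. Apply (F2) with $s=3\sqrt m$ to $\bZ\bQ$ and to $\bZ^\top$. With probability at least $1-4e^{-9m/2}$,
\[
\|\bZ\bM^\top\|\le5\sqrt m\,\|\bM\|
\qquad\text{and}\qquad
\|\bZ\bZ^\top-n\bI_m\|\le4\sqrt m\,\big(2\sqrt n+4\sqrt m\big).
\]
Since $\bH(\bY)-\bM\bM^\top=\bZ\bM^\top+\bM\bZ^\top+\bZ\bZ^\top-n\bI_m$, on this event
\[
\|\bH(\bY)-\bM\bM^\top\|\le10\sqrt m\,\|\bM\|+8\sqrt{mn}+16m\le11\,\delta,
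\]
where the last step uses $16m\le\sqrt m\,\|\bM\|$, which follows from \eqref{eq:hyp}. \qed

\end{document}
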